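\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Endo}{\operatorname{End}^{0}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fO}{\mathfrak O}
\newcommand{\Sfr}{\mathfrak S}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\qfr}{\mathfrak q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Simple abelian varieties with prescribed endomorphism ring}
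\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic $p$, the realization problem for endomorphism rings of simple abelian varieties contains every Diophantine problem over $\F_p$. To each scheme $Y$ of finite type over $\F_p$ we attach an order $\Lambda$ in a division algebra and an integer $g$ such that, over an arbitrary field $K$ of characteristic $p$, some $g$-dimensional abelian variety has geometric endomorphism ring $\Lambda$ if and only if $Y$ has a $K$-point. The variety can be taken principally polarized and of $p$-rank zero. It follows that endomorphism rings violate the Hasse principle over every global function field, and that a curve of genus at least two over $\F_p$ is determined by the rings and dimensions occurring over its function field.

We also answer Oort's question on deformations of a power $B^a$ that preserve the full ring $\End(B)$. For every $p$ and every ratio $a/b$ with $a,b\ge2$, the answer is negative for some $B$ and positive for others.
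\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p>0$. For a ring $\Lambda$ and an integer $g\ge1$, say that the pair $(\Lambda,g)$ is \emph{realized over $K$} if there is an abelian variety $A/K$ with
\[
 \dim A=g,\qquad \End(A_{\bar K})\simeq\Lambda .
\]
When $\Lambda$ is an order in a division algebra, such an $A$ is geometrically simple. We write $\Endo=\End\otimes\Q$, and $m(A)=2\dim A/[\Endo(A_{\bar K}):\Q]$ for the endomorphism ratio.

Much is known about the algebra $\Lambda\otimes\Q$. Over finite fields it is described by Honda--Tate theory \cite{Tate}. Oort and van der Put \cite{OvdP} constructed abelian varieties with a given endomorphism algebra over larger fields. Tafazolian \cite{Taf} recently proved Oort's expectation that $m(A)$ takes every positive rational value in every positive characteristic; see \cite{Papikian} for the related problem for Drinfeld modules.

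For the ring itself, the classical results are also of a simple form. Deuring \cite{Deuring} determined the endomorphism rings of elliptic curves. Waterhouse showed that every maximal order occurs in an isogeny class over $\F_q$, and that in a simple ordinary class with Weil number $\pi$ every order containing $\pi$ and $q/\pi$ occurs \cite[Theorems~3.13 and~7.4]{Waterhouse}. The general problem behind these results is the following.

\begin{problem}\label{prob}
Let $\Lambda$ be an order in a division algebra and let $g\ge1$. Over which fields of characteristic $p$ is $(\Lambda,g)$ realized?
\end{problem}

We show that it is at least as hard as the problem of rational points on arbitrary varieties over $\F_p$.

\begin{theorem}\label{thm:main}
Let $Y$ be a nonempty scheme of finite type over $\F_p$. There exist an order $\Lambda$ in a division algebra $D$ and an integer $g$ such that, for every field $K$ of characteristic $p$, the following are equivalent:
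\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $Y(K)\ne\emptyset$;
\item $(\Lambda,g)$ is realized over $K$;
\item $(\Lambda,g)$ is realized over $K$ by a principally polarized variety of $p$-rank zero.
\end{enumerate}
Moreover, $D$ is the geometric endomorphism algebra of a $g$-dimensional abelian variety over $\F_p$.
\end{theorem}

The field $K$ may be finite or imperfect. By the last assertion, the algebra occurs over every field, so the whole obstruction lies in the order. The theorem says in particular that the pairs realized over $K$ determine which systems of polynomial equations over $\F_p$ are solvable in $K$. Here are four special cases.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For every global field $K$ of characteristic $p$, some pair $(\Lambda,g)$ is realized over every completion of $K$ but not over $K$.
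\item Two smooth projective geometrically connected curves of genus at least two over $\F_p$ are isomorphic if the same pairs are realized over their function fields.
\item For every variety $X/\F_p$, some pair is realized over $\F_p(t)$ if and only if there is a nonconstant rational map $\mathbb P^1\dashrightarrow X$ over $\F_p$.
\item For every finite set $\Sigma$ of positive integers closed under taking divisors, some pair is realized over $\F_{p^d}$ exactly when $d\notin\Sigma$.
\end{enumerate}
\end{corollary}

The proof uses the fact, familiar from the supersingular families of Oort and Moret-Bailly \cite{MB}, that an abelian variety in characteristic $p$ can move inside its isogeny class. We construct a geometrically simple variety over $\F_p$ whose endomorphism algebra splits at a highly ramified place $w$ of its centre. At $w$, Frobenius and Verschiebung are so divisible that every lattice in a certain range is a Dieudonn\'e lattice. A direct sum of such lattices gives a configuration of subspaces, and its stabilizer records which of these subspaces are contained in which. The configuration in turn encodes the equations of $Y$.

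The main point is the converse, since the theorem concerns \emph{all} abelian varieties with ring $\Lambda$. The ring does not directly record the dimensions of the subspaces, and the Galois group may act on it nontrivially. We stack many copies of the configuration, so that at least one is forced to have the correct dimensions. We also give the subspaces distinct multiplicities, so that the Galois group cannot permute them.

Encoding equations by incidences goes back to von Staudt, and is the basis of the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}; Reineke \cite{Reineke} proved a related theorem for submodules. Our Weil numbers are obtained by Robinson's perturbation of Chebyshev polynomials \cite{Robinson}.

The full endomorphism ring is also the subject of Question~22.3 of \cite[p.~315]{OortQ}. Let $B$ be a simple polarized abelian variety over an algebraically closed field $k$ of characteristic $p$. By a \emph{deformation of $B^a$} we mean a deformation, together with the diagonal polarization and the diagonal action of $\End(B)$, over a complete noetherian local $k$-algebra that is a domain with residue field $k$. Call it \emph{exact} if its geometric generic fibre has endomorphism algebra $\Endo(B)$. Its endomorphism ring is then $\End(B)$, by specialization. Oort asks whether an exact deformation exists when $m(B)=1/b$, $b>1$ and $\gcd(a,b)=1$. (In this case the ratio $a/b$ excludes deformations to characteristic zero.) The question is left open in \cite{Taf}, where the special fibre is first changed by an isogeny.

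\begin{theorem}\label{thm:deform}
Let $a\ge2$, and let $L$ be the centre of $\Endo(B)$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $B$ is not of CM type, then $B^a$ has an exact deformation.
\item If $B$ is of CM type and $p$ splits completely in $L$, then the geometric generic fibre of every deformation of $B^a$ is isogenous to $B^a$. In particular, no deformation is exact.
\item Suppose that $\cO_L\subseteq\End(B)$, and that Frobenius and Verschiebung vanish on $B[\pfr\bar\pfr]$ for some prime $\pfr\ne\bar\pfr$ of $L$ above $p$. Then $B^a$ has an exact deformation.
\end{enumerate}
For every $p$ and every $b\ge2$, both \textup{(2)} and \textup{(3)} occur with $k=\overline{\F}_p$ and $m(B)=1/b$.
\end{theorem}

Here CM type means that $\Endo(B)$ contains a field of degree $2\dim B$. Part~(2) holds for arbitrary, possibly nonmaximal, rings $\End(B)$. It applies to all the seeds of \cite{Taf}, so the isogeny used there cannot be avoided.

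Two limitations should be stated. The varieties of Theorem~\ref{thm:main} are of CM type, and we prove no analogous statement for endomorphism algebras. Theorem~\ref{thm:deform} settles Oort's question as posed, but its three cases do not cover every individual $B$.

Section~\ref{sec:config} turns equations into configurations of subspaces, and Section~\ref{sec:orders} turns these into local orders. Section~\ref{sec:seeds} constructs the variety over $\F_p$. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:realization}, and Theorem~\ref{thm:deform} in Section~\ref{sec:deform}.

\section{Configurations of subspaces}\label{sec:config}

A \emph{diagram of length $m\ge1$} is a finite partially ordered set $P$, with a least and a greatest element, in which the longest chains have length $m$ and every element lies on one of them. A \emph{realization} of $P$ over a field $K$ is a family $(U_\alpha)_{\alpha\in P}$ of subspaces of an $m$-dimensional $K$-vector space such that
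\[
 U_\alpha\subseteq U_\beta\quad\Longleftrightarrow\quad\alpha\le\beta .
\]
The dimension of $U_\alpha$ is then the position of $\alpha$ on a chain of length $m$. An automorphism of a realization is required to preserve each $U_\alpha$.

A realization must avoid all unintended inclusions. The usual forms of Mn\"ev's theorem achieve this by general position, which is not available over small fields. We use auxiliary coordinates instead.

\begin{proposition}\label{prop:diagram}
For every nonempty scheme $Y$ of finite type over $\F_p$ there is a diagram $P$ with the following properties, for all fields $K$ of characteristic $p$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $Y(K)\ne\emptyset$, then $P$ has a realization over $K$.
\item A realization over $K$ determines a point $x\in Y(K)$. If the realization has a $\gamma$-semilinear automorphism, where $\gamma\in\operatorname{Aut}(K)$, then $\gamma(x)=x$.
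\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $Y$ by the disjoint union of the members of a finite affine cover, we may assume it affine. After introducing a variable for each intermediate sum and product, we may assume that it is defined, in variables $x_0,\dots,x_N$, by $x_0=0$, $x_1=1$ and finitely many equations
\[
 x_l=x_ix_j+x_h,\qquad\text{indexed by }\nu=(l,i,j,h).
\]

\step{Step 1. A plane configuration.}
Use affine coordinates $(\xi,\eta)$ on $\mathbb P^2$. Let $\ell$ be the line at infinity and $v\in\ell$ the vertical direction. To $x\in Y(K)$ attach the labelled lines
\[
 H_i:\ \eta=x_i,\qquad X_i:\ \xi=x_i,\qquad
 S_i:\ \eta=x_i\xi,\qquad T_\nu:\ \eta=x_i\xi+x_h,
\]
and the labelled points of the following table. Objects with different labels may coincide.
\[
\begin{array}{l|l}
\text{point}&\text{prescribed lines through it}\\ \hline
o=(0,0)&H_0,\ X_0,\ \text{all }S_i\\
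d_i=(x_i,x_i)&H_i,\ X_i,\ S_1\\
s_i=(1,x_i)&H_i,\ X_1,\ S_i\\
a_\nu=(0,x_h)&H_h,\ X_0,\ T_\nu\\
b_\nu=(x_j,x_l)&H_l,\ X_j,\ T_\nu\\
\infty_i=\text{the direction of slope }x_i&S_i,\ \text{all }T_{(l,i,j,h)},\ \text{and all }H_j\text{ if }i=0
\end{array}
\]
The following conditions hold.
\begin{enumerate}[label=(C\arabic*),nosep]
\item No labelled point is $v$, and those on $\ell$ are exactly the $\infty_i$.
\item No labelled line is $\ell$, and those through $v$ are exactly the $X_i$.
\item The incidences in the table hold, and $d_1\notin H_0$.
\end{enumerate}

Conversely, suppose given a flag $v\in\ell$ in a projective plane over $K$, and labelled points and lines satisfying (C1)--(C3). Since $d_1\notin H_0$ and $v\notin S_1$, no three of $v,\infty_0,o,d_1$ are collinear. There are unique affine coordinates in which these four points are the vertical direction, the horizontal direction, $(0,0)$ and $(1,1)$. Define $x_i$ by $H_i=\{\eta=x_i\}$, so that $x_0=0$ and $x_1=1$. The incidences now force, in this order, $d_i$, $X_i$, $s_i$, $S_i$, $\infty_i$, $a_\nu$, $T_\nu$ and $b_\nu$ to be given by the formulas above. The incidence $b_\nu\in T_\nu$ is the equation indexed by $\nu$. Thus $x\in Y(K)$. This construction commutes with semilinear isomorphisms.

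\step{Step 2. Auxiliary coordinates.}
Let $I$ be the set of labels. Call a pair consisting of a point label and a line label \emph{tested} if it occurs in (C3). For a point label $\alpha$ put $I_\alpha=\{\alpha\}$. For a line label $\beta$ let $I_\beta$ consist of $\beta$ and the point labels tested against it.

Let $\Phi^0\subset\dots\subset\Phi^3=K^3$ be the complete flag given by $(v,\ell)$. Given $x\in Y(K)$, attach to each label $\alpha$ a flag $\Phi^1_\alpha\subset\Phi^2_\alpha$ in $K^3$: for a point $u$ take $u$ and the line $uv$, and for a line $z$ take $z\cap\ell$ and $z$. In $K^3\oplus K^I$ consider the subspaces
\begin{equation}\label{eq:subspaces}
 \Phi^j\oplus K^J\quad(0\le j\le3,\ J\subseteq I),\qquad
 \Phi^j_\alpha\oplus K^{I_\alpha}\quad(j=1,2,\ \alpha\in I).
\end{equation}

The inclusions among them do not depend on $x$ or $K$. Indeed, (C1) and (C2) determine the position of each $\Phi_\alpha$ relative to $\Phi$. For $\alpha\ne\beta$, the inclusion $I_\alpha\subseteq I_\beta$ holds only for a tested pair $(u,z)$. For such a pair, (C1)--(C3) determine whether $u\in z$, whether $u=z\cap\ell$, and whether $uv=z$.

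Let $P$ be the set of subspaces \eqref{eq:subspaces}, ordered by inclusion; it is defined because $Y(\overline{\F}_p)\neq\emptyset$. Each member lies on a complete flag of members: adjoin the coordinates in $J$ or $I_\alpha$ one at a time, run through the relevant flag of $K^3$, and adjoin the remaining coordinates. So $P$ is a diagram of length $3+|I|$, and (1) holds.

\step{Step 3. Recovering the point.}
Take any realization, and let $U^j_J$ and $U^j_\alpha$ be its members corresponding to \eqref{eq:subspaces}. They have the same dimensions as the subspaces in \eqref{eq:subspaces}. The line $U^0_{\{\alpha\}}$ is not contained in $U^3_{I\setminus\{\alpha\}}$, which contains $U^3_\emptyset$ and all the other lines $U^0_{\{\beta\}}$. Hence the ambient space is the direct sum of $U^3_\emptyset$ and these lines, and
$U^j_J=U^j_\emptyset\oplus\bigoplus_{\alpha\in J}U^0_{\{\alpha\}}$.

Since $U^0_{I_\alpha}\subseteq U^j_\alpha\subseteq U^3_{I_\alpha}$, we can write $U^j_\alpha=\Psi^j_\alpha\oplus U^0_{I_\alpha}$ for a unique $j$-dimensional subspace $\Psi^j_\alpha$ of $U^3_\emptyset$. In the plane $\mathbb P(U^3_\emptyset)$, with the flag $U^1_\emptyset\subset U^2_\emptyset$, take $\Psi^1_\alpha$ for each point label and $\Psi^2_\beta$ for each line label. Every condition in (C1)--(C3) is the presence or absence of an inclusion in $P$, and therefore holds. Step~1 gives (2).
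\end{proof}

\section{Explicit orders and lattices}\label{sec:orders}

Fix a diagram $P$ of length $m$, and put
\[
 r=3m+1,\qquad s=9m,\qquad c=r^2+1 .
\]
These numbers satisfy
\begin{equation}\label{eq:numbers}
 c-2r=sm,\qquad c<s(m+1).
\end{equation}
Let $\widetilde P$ be obtained by placing $s$ copies of $P$ one above another, identifying the greatest element of each with the least element of the next. Let $n\ge|\widetilde P|^2$. Choose a surjection $\alpha:\{1,\dots,n\}\to\widetilde P$ whose fibres have pairwise distinct cardinalities, with $\alpha(1)$ the greatest element.

Let $E/\Q_p$ be totally ramified of degree at least $c$, with ring of integers $\cO$ and uniformizer $\varpi$. Put $\cO'=\Z_p+\varpi^c\cO$, a nonmaximal order in $E$. Define an order $\Gamma\subset\Mat_n(E)$ by requiring its $(i,j)$-entries to lie in
\[
 \Gamma_{ij}=\begin{cases}\cO',&\alpha(j)\le\alpha(i),\\ \varpi^c\cO,&\text{otherwise.}\end{cases}
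\]
Its centre is $\cO'$, and it contains the diagonal idempotents $e_1,\dots,e_n$.

For a perfect field $k$ of characteristic $p$, put $\cO_k=\cO\otimes_{\Z_p}W(k)$ and $E_k=\cO_k[1/p]$. Then $\cO_k$ is a discrete valuation ring, and $\cO_k/\varpi^c=k[\varpi]/(\varpi^c)$ because $\varpi^c\mid p$. A \emph{lattice} in $E_k^n$ means a $W(k)$-lattice; it need not be stable under $\cO$. Its \emph{stabilizer} is the ring of matrices in $\Mat_n(E)$ that map it into itself.

\subsection{From configurations to lattices}

\begin{lemma}\label{lem:lattice}
If $P$ has a realization over $k$, there are lattices $\varpi^c\cO_k\subseteq M_i\subseteq\cO_k$ such that $M_1\oplus\dots\oplus M_n$ has stabilizer $\Gamma$. The stabilizer remains $\Gamma$ after extension to $\bar k$.
\end{lemma}

\begin{proof}
In $k[\varpi]/(\varpi^c)$ consider the subspaces
\[
 U_-=\langle1,\varpi,\dots,\varpi^{r-1}\rangle\ \subset\
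 U_+=\bigl\langle\varpi^i:i\notin\{r,2r,\dots,r^2\}\bigr\rangle .
\]
If $y=\sum y_j\varpi^j$ satisfies $yU_-\subseteq U_+$, then $y$ is a scalar. Indeed, for $1\le j\le r^2$ there is an $i$ with $0\le i<r$ and $i+j\in\{r,\dots,r^2\}$, and $y_j$ is the coefficient of $\varpi^{i+j}$ in $y\varpi^i$.

A realization $(U_\beta)$ of $P$ in a space $U$ gives a realization of $\widetilde P$ in $U^s$, with the $i$-th copy of $P$ realized by the subspaces $U^{i-1}\oplus U_\beta\oplus0$. By \eqref{eq:numbers} we may identify $U^s$ with $U_+/U_-$. Let $M_i\subset\cO_k$ be the inverse image of the subspace labelled $\alpha(i)$.

Suppose that $y\in E$ and $yM_j\subseteq M_i$. As $1\in M_j$, we have $y\in\cO$, and the first paragraph gives $y\in\cO'$. If $y\notin\varpi^c\cO$, then $yM_j=M_j$, so $\alpha(j)\le\alpha(i)$. Conversely $\Gamma_{ij}M_j\subseteq M_i$. Thus the stabilizer is $\Gamma$. The construction commutes with extension of $k$.
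\end{proof}

\subsection{From lattices to configurations}

\begin{lemma}\label{lem:aut}
Every ring automorphism of $\Gamma$ fixes all the $e_i$ after composition with an inner automorphism. The ring $\Gamma$ is not isomorphic to its opposite.
\end{lemma}

\begin{proof}
The quotient of $\Gamma$ by its radical is $\prod_{\beta\in\widetilde P}\Mat_{n_\beta}(\F_p)$, where $n_\beta=|\alpha^{-1}(\beta)|$. The $n_\beta$ are distinct, so an automorphism or anti-automorphism $\theta$ preserves each factor. Hence the indecomposable projective modules $\Gamma\theta(e_i)$ and $\Gamma e_i$ have the same simple quotient, and are isomorphic. The sum of these isomorphisms is right multiplication by a unit of $\Gamma$, which conjugates each $\theta(e_i)$ to $e_i$.

This proves the first assertion. An anti-automorphism fixing all $e_i$ would interchange $e_1\Gamma e_j$ and $e_j\Gamma e_1$. For $\alpha(j)\ne\alpha(1)$, the first is free of rank one over the centre $\cO'$. The second is isomorphic to $\cO$, and is not.
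\end{proof}

\begin{proposition}\label{prop:converse}
Let $k$ be algebraically closed. Every lattice $M\subset E_k^n$ with stabilizer $\Gamma$ determines a realization of $P$ over $k$. If $\gamma\in\operatorname{Aut}(k)$ and $M$ has a $\gamma$-semilinear automorphism normalizing $\Gamma$, then this realization has a $\gamma$-semilinear automorphism.
\end{proposition}

\begin{proof}
\step{Step 1. One copy has the correct dimension.}
Since the $e_i$ preserve $M$, we have $M=\bigoplus M_i$ with lattices $M_i\subset E_k$. The inclusion $M_j\subseteq M_i$ holds if and only if $1\in\Gamma_{ij}$, that is, if and only if $\alpha(j)\le\alpha(i)$. So the distinct $M_i$, ordered by inclusion, form a copy of $\widetilde P$.

All of them lie between $\varpi^c\cO M_1$ and $\cO M_1$, and the quotient of these two $\cO_k$-lattices is a $k$-vector space of dimension $c$. For each of the $s$ copies of $P$, form the quotient of its greatest lattice by its least one. These quotients have dimension at least $m$, and their dimensions add up to at most $c<s(m+1)$. Hence one of them has dimension exactly $m$. The first such copy is a realization of $P$.

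\step{Step 2. Semilinear automorphisms.}
Let $\psi$ be a $\gamma$-semilinear automorphism of $M$ normalizing $\Gamma$. By Lemma~\ref{lem:aut}, after multiplying $\psi$ by a unit of $\Gamma$ we may assume that it commutes with every $e_i$. Then $\psi=\diag(\psi_1,\dots,\psi_n)$, where $\psi_i:E_k\to E_k$ and $\psi_iM_i=M_i$.

The $(1,j)$ matrix unit generates $e_1\Gamma e_j$ over $e_1\Gamma e_1=\cO'$, and so does its conjugate by $\psi$. Therefore $\psi_1\psi_j^{-1}$ is multiplication by some $u_j\in\cO'^\times$, and
\[
 \psi_1M_j=u_j\psi_jM_j=M_j\qquad(1\le j\le n).
\]
Thus $\psi_1$ induces the required automorphism of the realization.
\end{proof}

\section{Honda--Tate seeds over the prime field}\label{sec:seeds}

We write $\DD$ for the covariant Dieudonn\'e module over a perfect field. The variety below must be defined over $\F_p$, although its geometric endomorphism algebra has large degree.

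\begin{proposition}\label{prop:seed}
Given positive integers $c$ and $n_0$, there exist $n\ge n_0$ and a principally polarized abelian variety $B/\F_p$ of $p$-rank zero with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $D=\Endo(B_{\overline{\F}_p})$ is a division algebra of degree $n$ over a CM field $L$, and $2\dim B=n[L:\Q]$. The ring $\cO_L\otimes\Z_p$ acts on $B[p^\infty]$ over $\F_p$.
\item For some place $w\ne\bar w$ above $p$, the field $E=L_w$ is totally ramified of degree at least $c$.
\item The $w$-component of $\DD(B)[1/p]$ has an $E$-basis $\epsilon_1,\dots,\epsilon_n$ in which
\[
 F=\kappa\diag(\zeta_1,\dots,\zeta_n),\qquad
 \kappa,\quad p/\kappa,\quad \zeta_i-1\ \in\ \varpi^c\cO .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an odd prime $\ell\ne p$ and an integer $u$ with $u^2\equiv p\pmod\ell$. Let $n\ge\max(n_0,3)$ be a power of $p$, so large that $q=p^n$ satisfies $\sqrt q>2p\ell+1$. Let $\zeta$ be a primitive $n$-th root of unity, and put
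\[
 E=\Q_p(\zeta,\varpi),\qquad \varpi^{3c}=\zeta-1 .
\]
This field is totally ramified. Normalize $v(p)=1$, and set $\rho=v(\varpi^{cn})=p/(3p-3)$, so that $1/3<\rho\le2/3$.

\step{Step 1. A totally real polynomial.}
Since $2\rho<n$, the map $z\mapsto z+q/z$ is an isometry of $\{z\in E:v(z)=\rho\}$ onto itself. Let $\Omega$ be the set of its values at $n$-th powers $z$ that generate $E$ over $\Q_p$; precisely,
\[
 \Omega=\{\,\beta=z+q/z:\ z\in E^{\times n},\ v(z)=\rho,\ \Q_p(\beta)=E\,\}.
\]
It is open and nonempty. Choose $\beta_0\in\Omega$, and let $f_0\in\Z_p[x]$ be the product of $x-p$ and the minimal polynomial of $\beta_0$.

Let $N>N_0>\deg f_0$. Consider monic polynomials $f\in\Z[x]$ of degree $N$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item for $i<N_0$, the coefficients of $x^i$ in $f$ and in $pf_0$ agree modulo $p^{N_0}$;
\item for $N_0\le i<N$, the coefficient of $x^i$ is divisible by $p$;
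\item $f(x+2u^n)$ is Eisenstein at $\ell$.
\end{enumerate}
All roots of $f$ have positive $p$-adic valuation. On the disc $v(x)\ge1/4$, the difference $f-pf_0$ has valuation at least $N_0/4$. Fix $N_0$ large, independently of $N$. By the Newton polygon and Hensel's lemma, $f$ then has exactly $\deg f_0$ roots in this disc, close to those of $f_0$. One of them lies in $\Omega$, exactly one has valuation $1$, and every other root of $f$ has valuation less than $1$.

For large $N$, we can also make all roots of $f$ real and contained in $(-2\sqrt q,2\sqrt q)$. Put $T_0=1$, and for $i\ge1$ let $T_i\in\Z[x]$ be the monic polynomial with $T_i(z+q/z)=z^i+(q/z)^i$. On $[-2\sqrt q,2\sqrt q]$ we have $|T_i|\le2q^{i/2}$, and $T_N$ takes the values $\pm2q^{N/2}$ alternately at $N+1$ points. Write $f=T_N+\sum_{i<N}a_iT_i$, and choose $a_{N-1},\dots,a_0$ in turn so that (a)--(c) hold. This is possible with $0\le a_i<p\ell$ for $i\ge N_0$ and $0\le a_i<p^{N_0}\ell^2$ for $i<N_0$. On the interval we obtain
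\[
 |f-T_N|\le2q^{N/2}\Bigl(\frac{p\ell}{\sqrt q-1}+o(1)\Bigr)<2q^{N/2}\qquad(N\to\infty).
\]
Hence $f$ changes sign $N$ times.

\step{Step 2. The Weil number.}
Let $\beta$ be a root of the irreducible polynomial $f$, and let $\Pi$ be a root of $z^2-\beta z+q$. Then $\Pi$ is a $q$-Weil number and $L=\Q(\Pi)$ is a CM field of degree $2N$. The valuations of the conjugates of $\Pi$ are $v(\beta')$ and $n-v(\beta')$, for $\beta'$ running through the roots of $f$. None is $0$ or $n/2$, so no place of $L$ above $p$ is fixed by conjugation. The root of $f$ in $\Omega$ gives a place $w$ with $L_w=E$, at which $\Pi=\pi_0^n$ for some $\pi_0\in\varpi^c\cO^\times$.

Exactly one conjugate of $\Pi$ has valuation $1$. It defines a place $w'$ with $L_{w'}=\Q_p$, at which $\Pi$ is a uniformizer. The number of embeddings of $L$ giving $\Pi^j$ a prescribed valuation is divisible by $[L:\Q(\Pi^j)]$, as in \cite[Lemma~4.3]{Taf}. Therefore $\Q(\Pi^j)=L$ for all $j\ge1$.

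Let $\pi^n=\Pi$. This is a $p$-Weil number, and $[\Q(\pi):L]=n$ because $x^n-\Pi$ is Eisenstein at $w'$. Let $B/\F_p$ be a simple abelian variety with Weil number $\pi$ \cite{Tate}. As $\pi$ is not real, $\Endo_{\F_p}(B)=\Q(\pi)$ and $2\dim B=n[L:\Q]$. Over $\F_{q^j}$ the Frobenius is $\Pi^j$, so the endomorphism algebra is central simple of degree $n$ over $L$. Its invariant at $w'$ is $1/n$, so it is a division algebra. No conjugate of $\pi$ is a $p$-adic unit, so the $p$-rank is zero.

The space $\DD(B)[1/p]$ is free of rank one over $\Q(\pi)\otimes\Q_p$. One of $F,V$ acts as $\pi$ and the other as $p/\pi$. We have $\Q(\pi)\otimes_LE=E^n$, with $\pi=(\pi_0\zeta^i)_i$. This gives (3), with $\kappa=\pi_0$ or $p/\pi_0$.

\step{Step 3. The polarization.}
By (c), $\ell$ is totally ramified in $\Q(\beta)$, and $\beta^2-4q$ is a uniformizer there. So $\ell$ is totally ramified in $L$, and $\Pi\equiv u^n$ at the prime above it. Since $u$ is a simple root of $x^n-\Pi$ modulo that prime, $\Q(\pi)$ has a unique prime above $\ell$ at which $\pi\equiv u$, and its residue field is $\F_\ell$. At this prime also $\bar\pi=p/\pi\equiv u$. The prime is therefore fixed by conjugation, and it is ramified over the maximal real subfield.

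By a theorem of Howe \cite[Theorem~1.1]{Howe}, a simple isogeny class over a finite field contains a principally polarized variety whenever the CM field $\Q(\pi)$ is ramified at a finite prime over its maximal real subfield. So we may assume that $B$ is principally polarized. The polarization puts the components of $\DD(B)[1/p]$ at conjugate places of $L$ in duality. At one place of each pair choose a lattice stable under $\cO_{\Q(\pi)}$, and at the other take its dual. The result is a self-dual Dieudonn\'e lattice. It defines a principally polarized variety in the same isogeny class on whose $p$-divisible group $\cO_L\otimes\Z_p$ acts.
\end{proof}

\section{Realization of the rings}\label{sec:realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the diagram attached to $Y$ by Proposition~\ref{prop:diagram}, and let $c$ and $\widetilde P$ be as in Section~\ref{sec:orders}. Apply Proposition~\ref{prop:seed} with $n_0=|\widetilde P|^2$. Put $g=\dim B$, and form the order $\Gamma\subset\Mat_n(E)$. The last assertion of the theorem holds by construction.

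\step{Step 1. The global order.}
Let $\sigma$ be the Frobenius of $\cO_{\overline{\F}_p}$ over $\cO$. By successive approximation, choose $\theta_i\in1+\varpi^c\cO_{\overline{\F}_p}$ with $\zeta_i\sigma(\theta_i)=\theta_i$. In the basis $(\theta_i\epsilon_i)$, Frobenius on the $w$-component of $\DD(B_{\overline{\F}_p})[1/p]$ is $\kappa\sigma$. Its $E$-linear endomorphism algebra is thus $\Mat_n(E)$. This algebra contains $D_w$, and equals it by dimension. We regard $\Gamma$ as an order in $D_w$ in this way. Its image $\Gamma^\dagger\subset D_{\bar w}$ under the Rosati involution is isomorphic to its opposite.

The ring $\End(B_{\overline{\F}_p})\otimes\Z_p$ is a product over the places of $L$ above $p$. Let $\Lambda\subset D$ be the order obtained from $\End(B_{\overline{\F}_p})$ by replacing the factors at $w$ and $\bar w$ with $\Gamma$ and $\Gamma^\dagger$, and leaving all other completions unchanged.

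The perfect closure of a field $K$ is the union of the fields $K^{1/p^j}$, each isomorphic to $K$. Points of $Y$ and polarized abelian varieties over the perfect closure descend to one of them. So each of (1)--(3) holds for $K$ if and only if it holds for the perfect closure, and we may assume $K$ perfect. The implication (3)$\Rightarrow$(2) is trivial.

\step{Step 2. A point gives an abelian variety.}
Suppose that $Y(K)\ne\emptyset$. Proposition~\ref{prop:diagram} and Lemma~\ref{lem:lattice} give lattices $M_i$. Put $M=\bigoplus M_i\epsilon_i$, a lattice in the $w$-component of $\DD(B_K)[1/p]$. By Proposition~\ref{prop:seed}(3), both $F$ and $V$ map $\bigoplus\cO_K\epsilon_i$ into $\bigoplus\varpi^c\cO_K\epsilon_i$, where $\cO_K=\cO\otimes W(K)$. Hence they preserve $M$.

In $\DD(B_K)$, replace the component at $w$ by $M$ and the component at $\bar w$ by its dual. The resulting self-dual Dieudonn\'e lattice defines a principally polarized abelian variety $A/K$, related to $B_K$ by a quasi-isogeny of $p$-power degree. It has $p$-rank zero.

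The lattices $M_i\otimes W(\bar K)$ are stable under $1+\varpi^c\cO_{\bar K}$. Consequently
\[
 M\otimes W(\bar K)=\bigoplus_i\bigl(M_i\otimes W(\bar K)\bigr)\theta_i\epsilon_i .
\]
By Lemma~\ref{lem:lattice} its stabilizer in $D_w$ is $\Gamma$, and that of its dual is $\Gamma^\dagger$. Now $\End(A_{\bar K})$ consists of the elements of $D$ preserving the Dieudonn\'e module and all prime-to-$p$ Tate modules. It is therefore $\Lambda$. This proves (1)$\Rightarrow$(3).

\step{Step 3. An abelian variety gives a point.}
Let $A/K$ be any abelian variety of dimension $g$, with an isomorphism $\End(A_{\bar K})\simeq\Lambda$. Elements of $L$ have rational characteristic polynomials on $\DD(A_{\bar K})[1/p]$, so this space is free over $L\otimes W(\bar K)$, of rank $2g/[L:\Q]=n$. Its $w$-component is thus the standard module $E_{\bar K}^n$ over $\Mat_n(E_{\bar K})$. Let $M$ be the $w$-component of $\DD(A_{\bar K})$. Since $\Lambda\otimes\Z_p$ is the stabilizer of $\DD(A_{\bar K})$ in $D\otimes\Q_p$, the stabilizer of $M$ is $\Gamma$. Propositions~\ref{prop:converse} and~\ref{prop:diagram} give a point $x\in Y(\bar K)$.

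An element $\gamma\in\Gal(\bar K/K)$ acts semilinearly on $\DD(A_{\bar K})=\DD(A)\otimes W(\bar K)$ and normalizes $\Lambda\otimes\Z_p$. The only factors of this ring whose centre is a nonmaximal order are $\Gamma$ and $\Gamma^\dagger$, and these are not isomorphic by Lemma~\ref{lem:aut}. So $\gamma$ preserves $M$ and normalizes $\Gamma$. The same two propositions give $\gamma(x)=x$. Hence $x\in Y(K)$, which proves (2)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case we apply the theorem to a suitable $Y$.

(a) Let $\F_q$ be the constant field of $K$. Choose a smooth projective curve $C/\F_p$ with a rational point and of genus larger than that of $K$. Let $Y$ be the complement in $C$ of the images of its $\F_q$-points. A $K$-point of $Y$ would be nonconstant, which the genus excludes. On the other hand, $\F_p(C)$ embeds in $\F_p((t))$, hence in every completion of $K$.

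(b) Let $C,C'$ be the curves and take $Y=C\setminus C(\F_p)$. It has a point over $\F_p(C)$, hence over $\F_p(C')$. This gives a nonconstant map $C'\to C$, which we may assume separable after removing a power of Frobenius. By symmetry there is a separable map in the other direction. The Riemann--Hurwitz formula shows that both have degree one.

(c) Take for $Y$ the disjoint union of $X\setminus X(\F_p)$ and $\operatorname{Spec}\F_{p^2}$.

(d) Remove from $\mathbb A^1$ the closed points whose degree lies in $\Sigma$.
\end{proof}

\section{Deformations of powers}\label{sec:deform}

We turn to Theorem~\ref{thm:deform}. From now on $B$ is a simple polarized abelian variety over an algebraically closed field $k$, with $\Lambda=\End(B)$, $D=\Lambda\otimes\Q$ and centre $L$.

\subsection{The commutant of a deformation}

Take a deformation of $B^a$ and normalize its base. The base is strictly henselian, so the prime-to-$p$ torsion is constant and all geometric endomorphisms of the generic fibre are rational. They extend over the base \cite[Proposition~I.2.7]{FC}, and specialize injectively. Their algebra is a subalgebra of $\Mat_a(D)$ containing $D$. It therefore has the form $C\otimes_LD$ for an $L$-subalgebra $C\subseteq\Mat_a(L)$, which we call the \emph{commutant} of the deformation. The deformation is exact if and only if $C=L$.

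The next lemma is an instance of Chai's local stabilizer principle \cite{Chai}. The Rosati involution acts on $\Mat_a(L)$ by conjugate transposition.

\begin{lemma}\label{lem:stabilizer}
Given a deformation with commutant $C_0$, there is a deformation with commutant $C\subseteq C_0$ such that $[X,C]\subseteq C$ for every skew-hermitian $X\in\Mat_a(L)$.
\end{lemma}

\begin{proof}
Let $R$ be the universal deformation ring over $k$ of $B^a$ with its polarization and $\Lambda$-action. The polarization makes the universal formal family algebraizable. Let $R\to R_0$ classify the given deformation, and choose a minimal prime $\qfr$ of $R$ contained in the kernel. Let $C$ be the commutant over $R/\qfr$. The normalization of $R/\qfr$ maps to a local domain finite over $R_0$ and containing it, so $C\subseteq C_0$.

Let $Z$ be the centre of $\Lambda$, and let $G$ be the group of unitary matrices in $GL_a(Z\otimes\Z_{(p)})$. It acts on $B^a[p^\infty]$, respecting the polarization and $\Lambda$. By the Serre--Tate theorem \cite[Theorem~1.2.1]{Katz}, it acts on $R$, and each $u\in G$ lifts to a quasi-isogeny between the universal family and its pullback by $u$. Hence the stabilizer of $\qfr$, which has finite index in $G$, normalizes $C$.

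The group $G$ contains $(1-X)(1+X)^{-1}$ for all skew-hermitian $X\in p\Mat_a(Z)$. Thus the Zariski closure over $\Q$ of any subgroup of finite index has Lie algebra the full space of skew-hermitian matrices. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}\textup{(1)}]
Spread out $B$, its polarization and its endomorphisms to a family $\mathcal B$ over a smooth connected $\overline{\F}_p$-variety $T$, with $B$ the fibre at a generic point $z\in T(k)$. The product of $a$ independent copies of $\mathcal B$, over the completion of $T_k^a$ at $(z,\dots,z)$, is a deformation of $B^a$. Each of its $a$ geometric generic factors has endomorphism algebra $D$.

No two factors are isogenous. Otherwise the two pullbacks of $\mathcal B$ would be isogenous over a normal variety finite and surjective over $T\times T$. Specializing the second coordinate to a closed point would show that $B$ is geometrically isogenous to a variety over $\overline{\F}_p$, hence of CM type \cite{Tate}.

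So the commutant is the algebra of diagonal matrices. In the subalgebra $C$ given by Lemma~\ref{lem:stabilizer}, the commutator of $\diag(c_1,\dots,c_a)$ with each rational skew-symmetric matrix must again be diagonal. This forces $c_1=\dots=c_a$, so $C=L$.
\end{proof}

\subsection{Rigidity at split primes}

Put $W=W(k)$ and $\Sfr=W[[t]]$, with $\sigma(t)=t^p$. As in \cite[\S3.1]{Taf}, we use Lau's equivalence \cite[Corollary~6.7]{Lau} between $p$-divisible groups over $k[[t]]$ and Breuil windows. We write a window as a finite free $\Sfr$-module $Q$ with a $\sigma$-linear map $F$ such that
\[
 pQ\subseteq\Sfr\cdot F(Q)\subseteq Q .
\]
The cokernels in the usual definition are then automatically free over $k[[t]]$, since they have projective dimension at most one over $\Sfr$. The equivalence is compatible with base change along $k\to k[[t]]\to k$. Over $k$ it is covariant Dieudonn\'e theory up to a Frobenius twist. Let $(M,F_0)$ be the window of $B[p^\infty]$.

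The next proof compares $M$ with a minimal lattice above it and one below it. Such lattices are studied in \cite{Yu,LNV}.

\begin{proof}[Proof of Theorem~\ref{thm:deform}\textup{(2)}]
A noetherian local domain that is not a field is dominated by a discrete valuation ring. After enlarging $k$, we may therefore assume that the base is $k[[t]]$. Let $Q$ be the window of the deformation, so that $Q/tQ=M^a$.

\step{Step 1. Two minimal lattices.}
Write $N=M[1/p]=\bigoplus_{v\mid p}N_v$ and $D_p=D\otimes\Q_p$. The hypotheses give $D_v\otimes_{\Q_p}W[1/p]=\End_{W[1/p]}(N_v)$. If $\fO_v$ is a maximal order of $D_v$, then $\fO_v\otimes W$ is hereditary. Its lattices in $N_v$ are projective, and form a single chain, along which a generator of the radical of $\fO_v$ moves by one step \cite[\S39]{Reiner}. Call a lattice in $N$ \emph{minimal} if it is stable under a maximal order of $D_p$. Maximal orders are conjugate, so $D_p^\times$ acts transitively on minimal lattices.

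Choose minimal lattices $M^-\subseteq M\subseteq M^+$, with $M^-$ as large and $M^+$ as small as possible. Write $M^-=\delta M^+$ with $\delta\in D_p^\times$, and let $\fO$ be the stabilizer of $M^+$. Then $M^+=\fO M$, and $M^-$ is the largest sublattice of $M$ stable under $\delta\fO\delta^{-1}$. Since $\delta\fO M\subseteq M$ and $\Lambda$ is the \emph{full} endomorphism ring,
\[
 \delta\fO\subseteq\Lambda\otimes\Z_p .
\]

\step{Step 2. Passage to a maximal order in the family.}
Let $Q'$ be the double dual of the $\Sfr$-module $\fO Q\subset Q[1/p]$. It is free, because $\Sfr$ is regular of dimension two. The linearization of $F$, and $p$ times its inverse, commute with $\fO$. Double duals commute with the flat map $\sigma$. Hence $Q'$ is a window with an action of $\fO$.

By Step~1, $Q\subseteq Q'\subseteq\delta^{-1}Q$. So $Q'_0=Q'/tQ'$ is an $\fO$-stable lattice with
\[
 M^a\subseteq Q'_0,\qquad \delta Q'_0\subseteq M^a .
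\]
The first inclusion gives $(M^+)^a\subseteq Q'_0$, and the second gives $\delta Q'_0\subseteq(M^-)^a$. Therefore $Q'_0=(M^+)^a$.

\step{Step 3. The window $Q'$ is constant.}
As $M^+$ is projective over $\fO\otimes W$, Nakayama's lemma gives an $\fO$-linear isomorphism $Q'\simeq(M^+)^a\otimes_W\Sfr$ reducing to the identity. On the $v$-component we can then write
\[
 F=h\,(F_0\otimes\sigma),\qquad h\in GL_a(\Sfr[1/p]),\qquad h\equiv1\pmod t .
\]
At least one of $F_0$ and $pF_0^{-1}$ is nonzero modulo $p$ on $M_v^+$. Since $F$ and $pF^{-1}$ are integral, one of $h,h^{-1}$ has entries in $\Sfr$. Its reduction modulo $t$ is the identity, so $h\in GL_a(\Sfr)$. The product $u=h\,\sigma(h)\,\sigma^2(h)\cdots$ converges $t$-adically, and $F\circ u=u\circ(F_0\otimes\sigma)$.

Thus $Q$ is quasi-isogenous to the constant window $M^a\otimes\Sfr$, by a map reducing to the identity. By the Serre--Tate theorem and formal GAGA, multiplication by a power of $p$ on $B^a$ lifts to an isogeny from the deformation to the constant family.
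\end{proof}

\subsection{Deformations at ramified primes}

\begin{proof}[Proof of Theorem~\ref{thm:deform}\textup{(3)}]
By part~(1) we may assume that $B$ is of CM type. Let $\varpi$ be a uniformizer of $L_\pfr$, let $e$ be the ramification index, and put
\[
 h=\begin{pmatrix}1+t^2/\varpi&t/\varpi\\ t&1\end{pmatrix}\oplus I_{a-2}.
\]
Both $\varpi h$ and $\varpi h^{-1}$ are integral. Let $(M',F_0)$ be the window of a $p$-divisible group over $k$ with $\cO_{L,\pfr}$-action, such that $F_0$ and $pF_0^{-1}$ are divisible by $\varpi$. Then
\[
 \bigl(M'^a\otimes_W\Sfr,\ h\,(F_0\otimes\sigma)\bigr)
\]
is a window deforming $M'^a$, functorially for $\cO_{L,\pfr}$-linear maps.

By hypothesis this applies to $B[\pfr^\infty]$ and to $B[\bar\pfr^\infty]^\vee$, and the polarization is an $\cO_{L,\pfr}$-linear map from the first to the second. Deform $B^a[\pfr^\infty]$ by the first window and $B^a[\bar\pfr^\infty]$ by the dual of the second. Keep the other factors constant. The polarization and the action of $\Lambda$ lift, so the Serre--Tate theorem and algebraization give a deformation of $B^a$ over $k[[t]]$.

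Modulo $\varpi$, the matrix $\varpi h$ has only one nonzero row, namely $(t^2,t,0,\dots,0)$. Hence the top left entry of $\varpi^jh\,\sigma(h)\cdots\sigma^{j-1}(h)$ is nonzero modulo $\varpi$ for every $j$. The geometric generic isocrystal is obtained from the window by $t\mapsto[t]$, and its smallest slope is the growth rate of the valuations of the iterates of $F$ \cite[Lemmas~3.1, 3.3 and~3.4]{Taf}. So the smallest slope at $\pfr$ is less by $1/e$ on the generic fibre than on the special fibre.

Suppose that the commutant were $\Mat_a(L)$. Since $B$ is of CM type, the isocrystal at $\pfr$ of either fibre would have no proper nonzero subobject stable under $\Mat_a(D_\pfr)$. Both would then be isoclinic, with the same height and dimension, hence with the same slope. This is a contradiction.

Lemma~\ref{lem:stabilizer} now gives a deformation whose commutant $C\ne\Mat_a(L)$ is stable under commutators with skew-hermitian matrices. These span $\Mat_a(L)$ over the CM field $L$. Thus $C$ is a proper Lie ideal containing $1$, and $C=L$.
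\end{proof}

It remains to prove the last assertion of Theorem~\ref{thm:deform}. Case~(2) is realized by a supersingular elliptic curve for $b=2$, and by the varieties of \cite[Proposition~4.1]{Taf} for $b\ge3$.

For case~(3), use weak approximation to choose a totally real sextic field $L^+$ with $L^+\otimes\Q_p\simeq\Q_p(p^{1/5})\times\Q_p$. Put $L=L^+(\sqrt{1-4p})$, so that $p\cO_L=\pfr^5\bar\pfr^5\qfr\bar\qfr$. The ideal
\[
 \mathfrak a=\pfr^{2b}\,\bar\pfr^{3b}\,\qfr\,\bar\qfr^{\,b-1}
\]
satisfies $\mathfrak a\bar{\mathfrak a}=(p)^b$, so some power of it is generated by a Weil number $\pi$, as in the proof of \cite[Proposition~4.4]{Taf}. Among the embeddings of $L$, the slope $2/5$ occurs five times and the slope $1/b$ once or twice. Hence $\Q(\pi^j)=L$ for all $j\ge1$.

The local invariants are $0,0,1/b,-1/b$. The associated simple variety $B/\overline{\F}_p$ therefore has $m(B)=1/b$. Choose $B$ in its isogeny class with maximal endomorphism ring. At $\pfr$ and $\bar\pfr$, its Dieudonn\'e module is then a sum of $b$ copies of a module of rank one, on which $F$ and $V$ have $\varpi$-adic orders $2$ and $3$ in some order. So $B$ satisfies the hypothesis of~(3).\qed

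\end{document}
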